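# The RPA correlation energy of the mean-field Fermi gas without bosonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the random phase approximation (RPA) formula for the correlation energy of the mean-field Fermi gas on the three-dimensional torus. It covers all potentials with $\hat V\ge0$ and $\sum|k|\hat V(k)<\infty$. One commutator identity determines the density response of the exact ground state. Integrating it over the frequency and the coupling constant gives both the lower and the upper bound.

## 1. Introduction

Let $\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$ and
$$B=\{p\in\mathbb Z^3:|p|\le k_F\},\qquad N=|B|,\qquad \hbar=N^{-1/3},\qquad \kappa=(3/4\pi)^{1/3}.$$
For a real potential $V(x)=\sum_k\hat V(k)e^{ik\cdot x}$, consider
$$H_N=-\hbar^2\sum_{j=1}^N\Delta_j+\frac1N\sum_{i<j}V(x_i-x_j)$$
on the antisymmetric subspace of $L^2(\mathbb T^{3N})$. Let $E_N$ be its ground state energy, and let $E_N^{\rm HF}$ be the infimum of its expectation over all normalized Slater determinants. Put
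$$E_N^{\rm RPA}=\hbar\kappa\sum_{k\in\mathbb Z^3}|k|\left(\frac1\pi\int_0^\infty\log\Big(1+2\pi\kappa\hat V(k)\big(1-y\arctan\tfrac1y\big)\Big)dy-\frac\pi2\kappa\hat V(k)\right).$$

**Theorem.** *Suppose $\hat V\ge0$ and $\sum_k|k|\hat V(k)<\infty$. Then, for $k_F$ large,*
$$-C\hbar^{1+1/5}\log N\ \le\ E_N-E_N^{\rm HF}-E_N^{\rm RPA}\ \le\ C\hbar^{1+1/14}\log N,$$
*where $C$ depends only on $\sum_k|k|\hat V(k)$. In particular, for every $\alpha<1/42$,*
$$E_N=E_N^{\rm HF}+E_N^{\rm RPA}+O(N^{-1/3-\alpha}).$$

With an unspecified $\alpha>0$, this is the main theorem of Benedikter, Porta, Schlein and Seiringer [1].

### Previous results

Hainzl, Porta and Rexze [2] treated the second order in $V$. For finitely supported $\hat V$, Benedikter, Nam, Porta, Schlein and Seiringer proved the upper bound [3] and, for small $V$, the lower bound with error $O(\hbar^{1+1/16})$ [4].

The full class above was reached in [1] and, independently, by Christiansen, Hainzl and Nam [5]. Both proofs treat particle–hole pairs as approximate bosons and conjugate the Hamiltonian by two approximate Bogoliubov transformations. Both then estimate the non-bosonizable terms separately.

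Christiansen, Hainzl and Nam later proved an upper bound for square summable $\hat V$ [6]. They also proved a matching lower bound for radially decreasing $\hat V(k)\le C|k|^{-2}$, including the Coulomb potential [7]. That lower bound replaces the transformations by a completion of squares, built from the matrices that diagonalize the bosonic Hamiltonian. The upper bound uses a quasi-bosonic Bogoliubov trial state. Recent work in two dimensions [8] and in the thermodynamic limit [9] also rests on bosonization.

### What is new

The contribution of this paper is the proof. It uses no bosonic Hamiltonian, patches, Bogoliubov transformations, matrix diagonalization or correlated trial state. It needs only first moments of the number of excitations. The only arithmetic input is that $|p|^2$ is an integer. No result from the papers above is assumed.

The formal scheme is classical. It combines the dielectric formula for the energy, due to Hubbard [10] and Nozières–Pines [11], with the equation-of-motion derivation of the RPA of Bohm–Pines [12] and Ehrenreich–Cohen [13]. Three observations make it rigorous.

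1. If the density operator is kept whole, its free equation of motion is solved by a one-body operator with slowly varying coefficients. The error in the interacting equation is then small by an elementary variance bound (Section 3).
2. This approximation fails at very low frequencies. Their contribution to the interaction energy is nonnegative, so they can be dropped in the lower bound (Section 4).
3. For the upper bound we may open a small gap at the Fermi surface, since this raises the energy. The same equation of motion then controls the low frequencies (Section 4).

The exponents are not optimized. We do not recover the Coulomb results of [6, 7] or the information on excitations in [5].

## 2. Preliminaries

Write $v_k=\hat V(k)$. Since $V$ is real, $v_{-k}=v_k$. Sums over $k$ and $l$ run over $\mathbb Z^3\setminus\{0\}$. Constants $C$ depend only on $\sum|k|v_k$, and $k_F$ is large.

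The cubes of side $\hbar$ centred at the points of $\hbar B$ have total volume $1$. Their union contains the ball of radius $\hbar(k_F-1)$ and lies in the ball of radius $\hbar(k_F+1)$. Hence $|\hbar k_F-\kappa|\le\hbar$, and the union differs from $\{|x|\le\kappa\}$ by a set of volume at most $C\hbar$.

### The Hamiltonians

Let $a_p^*,a_p$ be the fermionic creation and annihilation operators of the plane waves, and let $n_p=a_p^*a_p$. Let $\psi_F$ be the Slater determinant with momenta in $B$, and write $\langle\cdot\rangle_F$ for expectations in it. On the $N$-particle space, the number of excitations is
$$\mathcal N=\sum_{p\notin B}n_p=\sum_{p\in B}(1-n_p),\qquad 0\le\mathcal N\le N.$$

For bounded $f:\mathbb Z^3\to\mathbb C$, define the bounded operators
$$S_k(f)=\sum_pf(p)\,a_{p+k}^*a_p,\qquad r_k=\hbar S_k(1)=\hbar\sum_{j=1}^Ne^{ik\cdot x_j}.$$
The $r_k$ commute with each other, and $r_k^*=r_{-k}$. The commutator of two one-body operators is computed on the one-particle space, which gives
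$$[r_l,S_k(f)]=\hbar S_{k+l}(\partial_lf),\qquad \partial_lf(p):=f(p)-f(p+l).\tag{1}$$

For a gap parameter $\delta\in[0,1]$, set
$$\epsilon(p)=\hbar|p|^2+\delta\,\mathbf 1(p\notin B),\qquad K_\delta=\sum_p\epsilon(p)n_p-\sum_{p\in B}\epsilon(p),\qquad W=\frac12\sum_kv_k\,r_k^*r_k.$$
Since $|p|^2$ is an integer, $\epsilon(q)-\epsilon(p)\ge\hbar+\delta$ whenever $p\in B$ and $q\notin B$. Thus
$$K_\delta=K_0+\delta\mathcal N\ge(\hbar+\delta)\mathcal N.\tag{2}$$

The operator $W$ is bounded and nonnegative, and $K_\delta$ has compact resolvent. For $g\in[0,1]$, let $e_\delta(g)$ be the lowest eigenvalue of $K_\delta+gW$. Put $w=\langle W\rangle_F$. Since $H_N-\hbar(K_0+W)$ is a constant,
$$E_N-\langle H_N\rangle_F=\hbar\,(e_0(1)-w),\qquad e_0(1)\le e_\delta(1).\tag{3}$$

### Particle–hole pairs

Let
$$\lambda_k(p)=\epsilon(p+k)-\epsilon(p),\qquad L_k=\{p\in B:p+k\notin B\}.$$
Let $\Gamma_k$ be the set of $p$ for which exactly one of $p$ and $p+k$ lies in $B$. On $L_k$ we have $\lambda_k\ge\hbar+\delta$.

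The *reflection* $p\mapsto-p-k$ reverses the sign of $\lambda_k$. It maps $L_k$ onto $\Gamma_k\setminus L_k$, and it maps $B\setminus L_k$ onto itself.

The free response function, or Lindhard function, is
$$\Pi_k(\omega)=\hbar^2\sum_{p\in L_k}\frac{2\lambda_k(p)}{\lambda_k(p)^2+\omega^2}=\Pi_{-k}(\omega)\ge0.$$
Like $\lambda_k$, it depends on $\delta$.

**Lemma 1.** *For $k\ne0$ and $t>0$,*
$$\hbar^2\,\#\{p\in L_k:\lambda_k(p)\le t|k|\}\le C|k|\min(1,t+\hbar).$$
*In particular, $\hbar^2|L_k|\le C|k|$ and $w=\frac12\sum_kv_k\hbar^2|L_k|\le C$.*

*Proof.* The points counted satisfy $k_F-|k|<|p|\le k_F$ and $0<\hbar(2p\cdot k+|k|^2)\le t|k|$. The unit cubes centred at them lie in the shell $k_F-|k|-1\le|x|\le k_F+1$. They also lie in a slab of width $\min(2k_F+2,\ t/(2\hbar)+2)$. Every plane section of the shell has area at most $2\pi(k_F+1)(|k|+2)\le C|k|/\hbar$. Comparing volumes proves the bound. The formula for $w$ follows from $\|r_k\psi_F\|^2=\hbar^2|L_k|$. ∎

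The next lemma is a version of the standard bounds on fermionic one-body operators.

**Lemma 2.** *Let $k\in\mathbb Z^3$ and $\tilde S=S_k(f)-\langle S_k(f)\rangle_F$. The subtracted constant is zero if $k\neq0$. For all $N$-particle vectors $\phi,\psi$,*
$$|\langle\phi,\tilde S\psi\rangle|\le2\Big(\|f\|_\infty\|\mathcal N^{1/2}\phi\|+\|f\|_{\ell^2(\Gamma_k)}\|\phi\|\Big)\|(\mathcal N+1)^{1/2}\psi\|,\tag{4}$$
$$\|\tilde S\psi\|\le5\sqrt N\,\|f\|_\infty\|(\mathcal N+1)^{1/2}\psi\|.\tag{5}$$

*Proof.* Split the sum over $p$ into four parts.

The terms with $p,p+k\notin B$ give $\sum f(p)\langle a_{p+k}\phi,a_p\psi\rangle$. The terms with $p,p+k\in B$, after subtracting the constant, give $-\sum f(p)\langle a_p^*\phi,a_{p+k}^*\psi\rangle$. By Cauchy–Schwarz, each sum has modulus at most $\|f\|_\infty\|\mathcal N^{1/2}\phi\|\|\mathcal N^{1/2}\psi\|$.

The part with $p\in\Gamma_k\setminus L_k$, applied to $\psi$, has norm at most
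$$\sum_{p\in\Gamma_k\setminus L_k}|f(p)|\,\|a_p\psi\|\le\|f\|_{\ell^2(\Gamma_k)}\|\mathcal N^{1/2}\psi\|.$$

Call the remaining part $b^*=\sum_{p\in L_k}f(p)a_{p+k}^*a_p$. The same argument gives $\|b\psi\|\le\|f\|_{\ell^2(\Gamma_k)}\|\mathcal N^{1/2}\psi\|$. Moreover,
$$[b,b^*]=\sum_{p\in L_k}|f(p)|^2(n_p-n_{p+k})\le\|f\|^2_{\ell^2(\Gamma_k)}.$$
Hence $\|b^*\psi\|\le\|f\|_{\ell^2(\Gamma_k)}\|(\mathcal N+1)^{1/2}\psi\|$.

This proves (4). Inequality (5) follows from $\mathcal N\le N$ and $|\Gamma_k|\le2N$. ∎

## 3. The response of the exact ground state

Fix $\delta\in[0,1]$, $g\in(0,1]$ and any normalized ground state $\psi$ of $K_\delta+gW$. All estimates are uniform in these choices. Set
$$A=K_\delta+gW-e_\delta(g)\ge0,\qquad \|\phi\|_A=\|(A+1)^{1/2}\phi\|,\qquad \sigma_k=|k|+\|r_k\psi\|^2.$$
Then $A\psi=0$, $\|\psi\|_A=1$ and $\sigma_k=\sigma_{-k}\ge1$.

As in [1, 4], the a priori bounds come from (2) and the positivity of $W$. Testing with $\psi_F$ gives $e_\delta(g)\le gw$. Therefore $\langle\psi,W\psi\rangle\le w$ and $K_\delta+gW\le A+w$, so
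$$\sum_kv_k\sigma_k\le C,\tag{6}$$
$$g\sum_lv_l\|r_l\phi\|^2+(\hbar+\delta)\|(\mathcal N+1)^{1/2}\phi\|^2\le C\|\phi\|_A^2.\tag{7}$$
By the spectral theorem we also have, for $\omega>0$,
$$\|(A\pm i\omega)^{-1}\xi\|_A\le(\omega^{-1}+\omega^{-1/2})\|\xi\|.\tag{8}$$

For $k\ne0$ and $\omega>0$, define the interacting response function $\chi_k$ by
$$u_k=(A+i\omega)^{-1}r_k\psi,\qquad \chi_k(\omega)=\operatorname{Re}\langle r_k\psi,u_k\rangle+\operatorname{Re}\langle r_{-k}\psi,u_{-k}\rangle.$$
We compute it using the one-body operator
$$X_k=\hbar S_k(f),\qquad f(p)=\frac1{\lambda_k(p)+i\omega}.$$
Since $[K_\delta,S_k(f)]=S_k(\lambda_kf)$ and $\lambda_{-k}(p+k)=-\lambda_k(p)$, it satisfies
$$[K_\delta,X_k]+i\omega X_k=r_k,\qquad X_k^*=-X_{-k}.\tag{9}$$
In particular $[K_\delta,X_k]$ is bounded, so $X_k$ preserves the domain of $A$.

**Proposition 3.** *With $m(\omega)=\hbar^{1/2}(\omega^{-3/2}+\omega^{-5/2})$,*
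$$\|X_k\psi-(1+gv_k\Pi_k)\,u_k\|\le C|k|^{1/2}m(\omega),\tag{10}$$
$$\Big|\chi_k-\frac{\Pi_k}{1+gv_k\Pi_k}\Big|\le C\sigma_k\,m(\omega).\tag{11}$$

*Proof.* **Step 1: the equation of motion.** By (1),
$$Y_l:=[r_l,X_k]=\hbar^2S_{k+l}(\partial_lf),\qquad Z_l:=[r_{-l},Y_l]=\hbar^3S_k(\partial_{-l}\partial_lf).$$
Using $v_l=v_{-l}$, we obtain the norm convergent sums
$$[W,X_k]=\frac12\sum_lv_l\,(r_{-l}Y_l+Y_lr_{-l})=\sum_lv_l\big(r_{-l}Y_l-\tfrac12Z_l\big).$$

We have $\langle Z_l\rangle_F=0$ for all $l$, and $\langle Y_l\rangle_F=0$ for $l\ne-k$. For $l=-k$ we have $Y_{-k}=\hbar^2\sum_pf(p)(n_p-n_{p+k})$, and the reflection gives
$$\langle Y_{-k}\rangle_F=\hbar^2\sum_{p\in L_k}\Big(\frac1{\lambda_k(p)+i\omega}-\frac1{-\lambda_k(p)+i\omega}\Big)=\Pi_k.$$

Put $\tilde Y_l=Y_l-\langle Y_l\rangle_F$. Since $AX_k\psi=[K_\delta+gW,X_k]\psi$, (9) yields the exact identity
$$(A+i\omega)X_k\psi=(1+gv_k\Pi_k)\,r_k\psi+R,\qquad R=g\sum_lv_l\big(r_{-l}\tilde Y_l-\tfrac12Z_l\big)\psi.\tag{12}$$

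**Step 2: the remainder.** From the definition of $\epsilon$,
$$|\partial_l\lambda_k|\le2\hbar|k||l|+2\delta\le2(\hbar+\delta)|k||l|.$$
Multiplying the two bounds $|\partial_lf|\le2/\omega$ and $|\partial_lf|\le|\partial_l\lambda_k|/\omega^2$ gives
$$\|\partial_lf\|_\infty^2\le4(\hbar+\delta)|k||l|\,\omega^{-3}.$$
Also $\|\partial_{-l}\partial_lf\|_\infty\le2\|\partial_lf\|_\infty$.

Now apply (5). Here $\sqrt N=\hbar^{-3/2}$, and $\|(\mathcal N+1)^{1/2}\psi\|\le C(\hbar+\delta)^{-1/2}$ by (7). The factors $\hbar+\delta$ cancel, leaving
$$\|\tilde Y_l\psi\|+\|Z_l\psi\|\le C(\hbar|k||l|)^{1/2}\omega^{-3/2}.\tag{13}$$
For $\phi$ in the form domain of $A$, it follows that
$$|\langle\phi,R\rangle|\le C(\hbar|k|)^{1/2}\omega^{-3/2}\,g\sum_lv_l|l|^{1/2}\big(\|r_l\phi\|+\|\phi\|\big)\le C(\hbar|k|)^{1/2}\omega^{-3/2}\|\phi\|_A.$$
The last step uses Cauchy–Schwarz, (7) and $\sum v_l|l|<\infty$.

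Taking $\phi=(A-i\omega)^{-1}\xi$ and using (8), we get $\|(A+i\omega)^{-1}R\|\le C|k|^{1/2}m(\omega)$. Applying $(A+i\omega)^{-1}$ to (12) now proves (10).

**Step 3: the response.** Since $X_k^*=-X_{-k}$,
$$\langle\psi,Y_{-k}\psi\rangle=\langle r_k\psi,X_k\psi\rangle+\langle X_{-k}\psi,r_{-k}\psi\rangle.$$
By (13), the left side equals $\Pi_k+O(|k|m(\omega))$. By (10) for $k$ and $-k$, the real part of the right side equals $(1+gv_k\Pi_k)\chi_k+O(\sigma_km(\omega))$. Dividing by $1+gv_k\Pi_k\ge1$ proves (11). ∎

## 4. From the response to the energy

For $0<\eta\le1$, put
$$I_{\delta,\eta}=\frac1{2\pi}\sum_k\int_\eta^\infty\log\big(1+v_k\Pi_k(\omega)\big)\,d\omega.$$

**Proposition 4.** *For $\delta\in[0,1]$ and $0<\eta\le1$,*
$$e_\delta(1)\ge I_{\delta,\eta}-C\hbar^{1/2}\eta^{-3/2}.\tag{14}$$
*If also $\eta\le\delta$, then*
$$e_\delta(1)\le I_{\delta,\eta}+C\big(\hbar^{1/2}\eta^{-3/2}+\eta\delta^{-3/2}\big).\tag{15}$$

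*Proof.* The function $e_\delta$ is Lipschitz because $W$ is bounded, and $e_\delta(0)=0$. For any ground state $\psi$ at coupling $g$, the variational principle gives $e_\delta(g')\le e_\delta(g)+(g'-g)\langle\psi,W\psi\rangle$. Hence $e_\delta'(g)=\langle\psi,W\psi\rangle$ at every $g\in(0,1)$ where the derivative exists. Fix such a $g$.

For $a\ge0$, let
$$\theta(a)=1-\frac2\pi\int_\eta^\infty\operatorname{Re}\frac1{a+i\omega}\,d\omega=\frac2\pi\arg(a+i\eta).$$
Since $2x/\pi\le\sin x$ on $[0,\pi/2]$, we have $0\le\theta(a)\le\eta/|a+i\eta|$. By the spectral theorem,
$$e_\delta'(g)=\frac12\sum_kv_k\|r_k\psi\|^2=\frac1{2\pi}\sum_kv_k\int_\eta^\infty\chi_k\,d\omega+\Theta,$$
where
$$\Theta=\frac12\sum_kv_k\langle r_k\psi,\theta(A)r_k\psi\rangle\ge0.$$
Inserting (11) and using (6), we find
$$e_\delta'(g)=\frac1{2\pi}\sum_k\int_\eta^\infty\frac{v_k\Pi_k}{1+gv_k\Pi_k}\,d\omega+\Theta+O(\hbar^{1/2}\eta^{-3/2}).\tag{16}$$
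The integral of the first term over $g\in(0,1)$ is $I_{\delta,\eta}$. Since $\Theta\ge0$, this proves (14).

Now let $\eta\le\delta$. Take $\omega=\eta$ in Section 3 and put $\phi_k=\eta u_k$. The bound on $\theta$ gives
$$\Theta\le\frac12\sum_kv_k\sigma_k^{1/2}\|\phi_k\|.\tag{17}$$
By (8), $\|\phi_k\|_A\le2\sigma_k^{1/2}$. So (7) gives
$$\|\mathcal N^{1/2}\phi_k\|\le C(\sigma_k/\delta)^{1/2},\qquad\|(\mathcal N+1)^{1/2}\psi\|\le C\delta^{-1/2}.$$

We have $|f|\le1/\eta$ everywhere and, because of the gap, $|f|\le1/\delta$ on $\Gamma_k$. Also $\hbar^2|\Gamma_k|\le C\sigma_k$ by Lemma 1. Thus (4) yields
$$|\langle\phi_k,\eta X_k\psi\rangle|\le C\sigma_k^{1/2}\big(\hbar/\delta+\eta\delta^{-3/2}\|\phi_k\|\big).$$
Combining this with (10),
$$\|\phi_k\|^2\le\big\langle\phi_k,\eta(1+gv_k\Pi_k)u_k\big\rangle\le C\sigma_k^{1/2}\Big(\hbar/\delta+\big(\eta\delta^{-3/2}+\hbar^{1/2}\eta^{-3/2}\big)\|\phi_k\|\Big).$$
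Since $\sigma_k\ge1$ and $\hbar/\delta\le\hbar\eta^{-3}$, this quadratic inequality implies
$$\|\phi_k\|\le C\sigma_k^{1/2}\big(\eta\delta^{-3/2}+\hbar^{1/2}\eta^{-3/2}\big).$$
By (17) and (6), $\Theta\le C(\eta\delta^{-3/2}+\hbar^{1/2}\eta^{-3/2})$. Integrating (16) over $g$ proves (15). ∎

## 5. Evaluating the integral

**Lemma 5.** *For $\delta\in[0,1]$, $\hbar\le s\le\frac12$ and $0<\eta\le s$,*
$$\big|I_{\delta,\eta}-w-\hbar^{-1}E_N^{\rm RPA}\big|\le C\big(s\log(1/s)+\delta/s+\hbar/s^3\big).$$

*Proof.* Let $G(x)=\log(1+x)-x$, so that $|G'(x)|\le\min(1,x)$ for $x\ge0$. Let
$$P(t)=2\pi\int_0^\kappa\frac{4z^2}{4z^2+t^2}\,dz=2\pi\kappa\Big(1-\frac t{2\kappa}\arctan\frac{2\kappa}t\Big).$$
Then $0\le P\le2\pi\kappa$ and $\int_0^\infty P=\pi^2\kappa^2$. Also $\int_0^\infty\Pi_k=\pi\hbar^2|L_k|$. Hence
$$\hbar^{-1}E_N^{\rm RPA}=\frac1{2\pi}\sum_k\int_0^\infty G\big(v_kP(\omega/|k|)\big)\,d\omega,$$
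$$I_{\delta,\eta}-w=\frac1{2\pi}\sum_k\int_0^\infty\big(\mathbf 1(\omega>\eta)\log(1+v_k\Pi_k)-v_k\Pi_k\big)\,d\omega.$$
We compare these two expressions in three steps.

**Low frequencies.** The two integrands are bounded in modulus by $Cv_k$ and $v_k\Pi_k$, respectively. By $\arctan x\le\frac\pi2\min(1,x)$ and Lemma 1,
$$\begin{aligned}\int_0^{s|k|}\Pi_k\,d\omega&=2\hbar^2\sum_{p\in L_k}\arctan\frac{s|k|}{\lambda_k(p)}\\&\le\pi\int_0^1\hbar^2\,\#\{p\in L_k:\lambda_k(p)\le s|k|/\tau\}\,d\tau\le C|k|\,s\log(1/s).\end{aligned}$$
So the ranges $\omega\le s|k|$ contribute $O(s\log(1/s))$ in total. For $\omega>s|k|$, the second integrand is $G(v_k\Pi_k)$.

**Removing the gap.** The odd function $h_\omega(x)=\operatorname{Re}(x+i\omega)^{-1}$ satisfies
$$|h_\omega|\le\omega^{-1},\qquad|h_\omega'|\le\omega^{-2},\qquad|h_\omega''|\le2\omega^{-3}.$$
Since $\Pi_k=2\hbar^2\sum_{p\in L_k}h_\omega(\lambda_k(p))$, setting $\delta=0$ changes $\Pi_k$ by at most $C|k|\delta/\omega^2$. As $|G'|\le1$, the total change on the ranges $\omega>s|k|$ is $O(\delta/s)$. From now on $\delta=0$.

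**The Riemann sum.** We may extend the sum defining $\Pi_k$ from $L_k$ to $B$, because the added terms cancel under the reflection. Symmetrizing under $p\mapsto-p$ and writing $\hat k=k/|k|$, we get
$$\begin{aligned}\Pi_k(t|k|)&=\frac{\hbar^2}{|k|}\sum_{p\in B}\Big(h_t(2\hbar p\cdot\hat k+\hbar|k|)-h_t(2\hbar p\cdot\hat k-\hbar|k|)\Big)\\&=\hbar^3\sum_{p\in B}\int_{-1}^1h_t'(2\hbar p\cdot\hat k+\tau\hbar|k|)\,d\tau.\end{aligned}$$
On the other hand, integration by parts gives
$$2\int_{|x|\le\kappa}h_t'(2x\cdot\hat k)\,dx=2\pi\int_{-\kappa}^\kappa(\kappa^2-z^2)h_t'(2z)\,dz=2\pi\int_{-\kappa}^\kappa z\,h_t(2z)\,dz=P(t).$$
Comparing the sum with the integral on the cubes from the start of Section 2 yields
$$|\Pi_k(t|k|)-P(t)|\le C\hbar\,(|k|t^{-3}+t^{-2}).$$

For $t\ge s$, both $P(t)$ and $\Pi_k(t|k|)$ are at most $C/s$, the latter by Lemma 1. Using $|G'(x)|\le x$, we conclude that
$$\sum_k|k|\int_s^\infty\big|G(v_k\Pi_k(t|k|))-G(v_kP(t))\big|\,dt\le\frac{C\hbar}{s^3}\sum_kv_k^2|k|^2\le\frac{C\hbar}{s^3}.$$
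Adding the three errors proves the lemma. ∎

## 6. The Hartree–Fock energy

The following fact is known [4, Theorem A.1]. We include a proof for completeness.

**Lemma 6.** *For $k_F$ large, $E_N^{\rm HF}=\langle H_N\rangle_F$.*

*Proof.* Consider a Slater determinant of finite energy, with one-particle projection $\gamma$ and expectation $\langle\cdot\rangle$. Let $\gamma_F$ be the projection of $\psi_F$, and put $Q=\gamma-\gamma_F$. In the plane wave basis,
$$\sum_p|Q_{pp}|=\|Q\|_{\rm HS}^2=2\langle\mathcal N\rangle.$$
With $U=e^{ik\cdot x}$, Wick's rule gives
$$\hbar^{-2}\langle r_k^*r_k\rangle=|\operatorname{tr}U\gamma|^2+N-\operatorname{tr}(U^*\gamma U\gamma).$$
Here $\operatorname{tr}U\gamma_F=0$, and $U^*\gamma_FU$ and $U\gamma_FU^*$ are diagonal projections. Therefore
$$\hbar^{-2}\big(\langle r_k^*r_k\rangle-\langle r_k^*r_k\rangle_F\big)\ge-\operatorname{tr}\big(Q(U^*\gamma_FU+U\gamma_FU^*)\big)-\operatorname{tr}(U^*QUQ)\ge-6\langle\mathcal N\rangle.$$
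Together with (2), this gives
$$\langle K_0+W\rangle-w\ge\Big(\hbar-3\hbar^2\sum_kv_k\Big)\langle\mathcal N\rangle,$$
which is nonnegative for small $\hbar$. ∎

## 7. Proof of the theorem

By (3) and Lemma 6, $E_N-E_N^{\rm HF}=\hbar(e_0(1)-w)$.

**Lower bound.** Take $\delta=0$ and $\eta=s=\hbar^{1/5}$. Then $\hbar^{1/2}\eta^{-3/2}=s$ and $\hbar/s^3\le s$. By (14) and Lemma 5,
$$e_0(1)-w\ge\hbar^{-1}E_N^{\rm RPA}-C\hbar^{1/5}\log N.$$

**Upper bound.** Take $s=\hbar^{1/14}$, $\delta=s^2$ and $\eta=s^4$. Then
$$\hbar^{1/2}\eta^{-3/2}=\eta\delta^{-3/2}=\delta/s=s,\qquad \hbar/s^3\le s.$$
By (3), (15) and Lemma 5,
$$e_0(1)-w\le e_\delta(1)-w\le\hbar^{-1}E_N^{\rm RPA}+C\hbar^{1/14}\log N.$$

Multiplying both bounds by $\hbar$ completes the proof. ∎
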